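\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\Wr}{\operatorname{Wr}}

\begin{document}

\title[Rational solutions of the nonlocal RNLS equation]{Classification and Regularity of the Rational Solutions of the Nonlocal Resonant Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All rational solutions of the nonlocal resonant nonlinear Schr\"odinger equation on a plane-wave background are determined, in every order and without discretizing the integral term. They are Wronskians of spaces of quasi-polynomials subject to one linear invariance condition, which is solved explicitly. We then find which of them are smooth and free of vacuum for all large times. Nontrivial ones exist exactly when the dispersion function of the background has a non-real or a degenerate real critical point. No nontrivial rational solution is regular on the whole plane. For the local equation, none is regular on even one line $t=\mathrm{const}$.
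\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The resonant nonlinear Schr\"odinger (RNLS) equation is the cubic NLS equation with an added quantum potential. It was introduced by Pashaev and Lee \cite{PL} and models magnetoacoustic waves in a cold plasma \cite{LPRS}. Its nonlocal version
\begin{equation}\label{rnls}
i\Psi_t+\Psi_{xx}-\tfrac12h\Psi=s\frac{|\Psi|_{xx}}{|\Psi|}\Psi,\qquad h=\int_0^1|\Psi(x,t,\xi)|^2d\xi,
\end{equation}
couples a continuum of components through one mean field. Solitons for this kind of coupling, without the quantum potential, were found by Maruno and Ohta \cite{MO}. We consider the resonant range $s=1+\beta^2$, $\beta>0$.

Rational solutions of \eqref{rnls} were sought by Wei, Qin and Mu \cite{WQM}. They replace the integral by a sum of $L$ terms and obtain determinant solutions under a ``weak reduction condition''. They verify this condition for $L=1$ and for first-order solutions, and leave the other cases open. Their solutions of the local equation are given only in wedge-shaped regions, because $|\Psi|^2$ must be positive.

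More is known for non-resonant systems with finitely many components. KP reduction and Darboux transformations produce rogue waves of any order from the critical points, simple or multiple, of a rational function \cite{OY,YY,ZLY,ZHFW}. Solutions which are assumed to come from the KP Grassmannian are described in \cite{vdL,HL}. These works do not treat the integral term or the positivity required by \eqref{rnls}, and they do not show that every rational solution has been found.

As in \cite{PL,WQM}, we pass to a reaction-diffusion (RD) system. Put $\Psi=2\beta\sqrt{ab}\,(b/a)^{i\beta/2}$, with $a,b>0$ evaluated at $(x,\beta t,\xi)$. Then \eqref{rnls} becomes
\begin{equation}\label{rd}
a_t=a_{xx}+2Ha,\qquad -b_t=b_{xx}+2Hb,\qquad H=\int_0^1ab\,d\xi .
\end{equation}
A \emph{background} consists of an integrable function $w(\xi)>0$ and a bounded measurable real function $r(\xi)$. With $H_0=\int_0^1w\,d\xi$ and $\theta_z=zx+z^2t$, write
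\begin{equation}\label{ansatz}
a=\sqrt w\,e^{\theta_r+2H_0t}A,\qquad b=\sqrt w\,e^{-\theta_r-2H_0t}B .
\end{equation}
The \emph{trivial} solution $A=B=1$ is the plane wave. Step functions $w,r$ give the $L$-component system, and constants give the local equation. Let $\nu$ be the image of $w\,d\xi$ under $r$, and let $\Sigma$ be its support. The \emph{dispersion function} is
\[
\lambda(z)=z+\int\frac{d\nu(r)}{z-r},\qquad z\in\C\setminus\Sigma .
\]

\begin{definition}\label{def:rat}
A \emph{rational solution} is a pair $A,B$, measurable in $\xi$, with two properties. For almost every $\xi$, both are real rational functions of $(x,t)$ of the form $1+O(1/x)$ as $x\to\infty$. System \eqref{rd} holds, with an absolutely convergent integral, on some nonempty open subset of $\R^2$. Pairs that agree for almost every $\xi$ are identified.

The solution is \emph{regular} on a subset of $\R^2$ if $H$ has no pole there and, for almost every $\xi$, $A>0$ and $B>0$ there.
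\end{definition}

Regularity is what makes $\Psi$ a smooth nonvanishing solution of \eqref{rnls}. Theorem \ref{thm:class} lists all rational solutions on any background. Theorem \ref{thm:reg} and Corollary \ref{cor:crit} decide their regularity on half-planes and on the plane.

Several tools are borrowed. Spaces of quasi-polynomials are the standard description of rational KP solutions \cite{Kr,Wi}. For finite $L$, the sufficiency of our invariance condition is the usual KP reduction in Wronskian form. The construction of a wave function from local conditions at the poles follows ideas in \cite{DG,Kr,CFV}. The contributions here are the treatment of the integral equation, the proof of completeness, and the regularity theory.

\section{Wronskian solutions to a pair of heat equations}

Write $\partial=\partial_x$, $\cP_0=\partial_t-\partial^2$ and $\cP=\cP_0-u(x,t)$. A star on an operator denotes the formal adjoint.

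Let $U$ be a disc of complex times. Let $\cR$ be the ring of quotients of polynomials in $x$, with coefficients holomorphic in $U$, whose denominator is monic and of degree at least that of the numerator. For a differential or formal pseudodifferential operator $E$ in $x$ over $\cR$, let $E^\infty$ be obtained by letting $x\to\infty$ in the coefficients. The map $E\mapsto E^\infty$ is multiplicative.

\begin{lemma}\label{lem:rigid}
Let $u_1,u_2\in\cR$. If $(\cP_0-u_1)E=E(\cP_0-u_2)$ and $E^\infty=0$, then $E=0$.
\end{lemma}

\begin{proof}
If $e\,\partial^m$ is the leading term of $E$, the coefficient of $\partial^{m+1}$ gives $e_x=0$. So $e$ equals its limit, which is $0$.
\end{proof}

By a \emph{space} we mean a finite-dimensional space $C=\bigoplus_pC_p$ with $C_p\subset e^{px}\C[x]$. Its \emph{exponents} are the $p\in\C$ with $C_p\ne0$. Let $D_p$ be the set of degrees of the polynomials occurring in $C_p$, and put
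\[
N_p=\dim C_p,\quad m_p=\max D_p,\quad n_p=\sum_{d\in D_p}d-\binom{N_p}2,\quad q(z)=\prod_p(z-p)^{N_p}.
\]
We call $C$ \emph{reduced} if $0\notin D_p$ for all $p$.

Choose a basis $e^{p_jx}P_j(x)$, $1\le j\le N$, with $P_j$ monic and of distinct degrees for each exponent. Its evolution under the heat equation is
\[
f_j=e^{\theta_{p_j}}P_j(x+2p_jt,t),\qquad P_j(y,t)=e^{t\partial_y^2}P_j(y).
\]
By Vandermonde's formula, $W=\Wr(f_1,\dots,f_N)$ equals
\begin{equation}\label{vand}
e^{\sum\theta_{p_j}}\prod_{i<j}(p_j-p_i+\partial_{y_j}-\partial_{y_i})\prod_jP_j(y_j,t)\Big|_{y_j=x+2p_jt}.
\end{equation}
The factors with $p_i=p_j$ produce one Wronskian of degree $n_p$ for each exponent. The other factors form a polynomial $\mathcal G$ in the derivatives with $\mathcal G(0)\neq0$. Hence $W$ is a nonzero constant times $e^{\sum\theta_{p_j}}\tau$, where $\tau(x,t)$ is a polynomial, monic of degree $n=\sum n_p$ in $x$.

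For $q(z)\ne0$ define
\begin{equation}\label{AB}
A_z=\frac{\Wr\big((z-\partial)f_j\big)_{j}}{q(z)\,W},\qquad
B_z=\frac{q(z)\Wr\big((z-\partial)^{-1}f_j\big)_{j}}{W},
\end{equation}
where $(z-\partial)^{-1}e^{px}P=e^{px}\sum_{k\ge0}(z-p)^{-k-1}P^{(k)}$. By \eqref{vand}, $\tau A_z$ and $\tau B_z$ are monic of degree $n$ in $x$.

Put $Kf=\Wr(f_1,\dots,f_N,f)/W$ and $u=2(\log\tau)_{xx}$. The Darboux theorem for the heat equation \cite{MS} states that $\cP K=K\cP_0$. Row operations give
\[
Ke^{\theta_z}=\kappa(z)e^{\theta_z},\qquad \kappa(z)=q(z)A_z .
\]
Thus $K$ is an operator over $\cR$ with $K^\infty=q(\partial)$, and
\begin{equation}\label{div}
K=R_z(\partial-z)+\kappa(z)
\end{equation}
with $R_z$ monic of order $N-1$. Finally, for a linear operator $T$ let
\[
\delta(T)=W^{-1}\sum_j\Wr(f_1,\dots,Tf_j,\dots,f_N).
\]

\begin{lemma}\label{lem:wr}
\textup{(a)} $\cP(e^{\theta_z}A_z)=0$ and $\cP^*(e^{-\theta_z}B_z)=0$.

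\textup{(b)} $A_zB_z=1+\partial\,\delta\big((z-\partial)^{-1}\big)$.

\textup{(c)} If $C$ is reduced, then for each fixed $t$ the poles in $z$ of $A_z$ and $B_z$ are the exponents $p$. Their exact orders are $N_p$ and $m_p+1-N_p\geq1$, respectively.
\end{lemma}

\begin{proof}
Put $g_j=(z-\partial)^{-1}f_j$.

(a) The first equation follows from $\cP K=K\cP_0$. Applied to the basis $g_j$, it says that $\phi=e^{\theta_z}/B_z$ solves the heat equation with potential $u'=2(\log\Wr(g_j))_{xx}$. Then $1/\phi$ solves the adjoint equation with potential $u'+2(\log\phi)_{xx}=u$.

(b) Define $f_j^\vee$ by $\sum_jf_j^\vee\partial^if_j=0$ for $i<N-1$ and $\sum_jf_j^\vee\partial^{N-1}f_j=1$. We have $K=\partial^N-(\log W)_x\partial^{N-1}+\cdots$. Under $f_j\mapsto f_j+\varepsilon g_j$, the first variation $\dot K$ therefore has order at most $N-1$, with top coefficient $-\partial\,\delta((z-\partial)^{-1})$. Also $\dot Kf_j=-Kg_j$. Multiply by $f_j^\vee$, sum, and use \eqref{div}:
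\[
\partial\,\delta\big((z-\partial)^{-1}\big)=\sum_jf_j^\vee Kg_j=-1+\kappa(z)\sum_jf_j^\vee g_j .
\]
Cramer's rule and row operations with $\partial g_j=zg_j-f_j$ give
\begin{equation}\label{Bsum}
\sum_jf_j^\vee g_j=\Wr(g_j)/W=B_z/q(z).
\end{equation}

(c) Since $e^{px}\notin C$, we have $\kappa(p)\not\equiv0$. This gives the order for $A_z$. In \eqref{Bsum}, exactly one $g_j$ has a pole at $p$ of the maximal order $m_p+1$. Its coefficient $f_j^\vee$ is, up to sign, a quotient of two nonzero Wronskians.
\end{proof}

\begin{lemma}\label{lem:uniq}
Let $z\in\C$, and let $F\in\cR$ tend to $1$ as $x\to\infty$.

\textup{(a)} If $\cP^*(e^{-\theta_z}F)=0$, then $K^*(e^{-\theta_z}F)=q(z)e^{-\theta_z}$. If also $q(z)\neq0$, then $F=B_z$.

\textup{(b)} If $\cP(e^{\theta_z}F)=0$ and $q(z)\ne0$, then $F=A_z$.

\textup{(c)} A reduced space is determined by its potential $u$.
\end{lemma}

\begin{proof}
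(a) Write $K^*(e^{-\theta_z}F)=e^{-\theta_z}F_1$ with $F_1\in\cR$. This function is annihilated by $\cP_0^*$. At a pole of $F_1$, its second $x$-derivative would be more singular than all other terms. So $F_1$ has no pole and equals its limit $q(z)$.

The same holds for $B_z$, so $K^*$ annihilates $e^{-\theta_z}(F-B_z)$. But $K^*$ multiplies the leading term at $x=\infty$ of such a function by $q(z)$. Hence $F=B_z$.

(b) Let $Q(z)=\prod_p(z-p)^{m_p+1}$. Since $Q(\partial)$ annihilates $C$, we can write $Q(\partial)=\hat KK$. Then $\cP_0\hat K=\hat K\cP$ and $\hat K^\infty=(Q/q)(\partial)$. Repeat the argument of (a) with $\hat K$.

(c) By (b), $u$ determines $A_z$. By Lemma \ref{lem:wr}(c) it then determines $q$, hence $\kappa$ and $K$.
\end{proof}

\section{Exact reduction condition}

\begin{definition}
A space $C$ is \emph{admissible} if it is reduced, is closed under complex conjugation, and satisfies
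\begin{gather}
\int|r-p|^{-m_p-1}d\nu(r)<\infty\quad\text{for every exponent }p,\label{int}\\
\Lambda C\subset C,\qquad\text{where }\Lambda=\partial+\int(\partial-r)^{-1}d\nu(r).\label{inv}
\end{gather}
\end{definition}

Condition \eqref{int} is automatic for $p\notin\Sigma$, and it implies $\nu(\{p\})=0$. It ensures that $\Lambda$ is defined on $C_p$, where it acts as $\sum_k\lambda_k(p)(\partial-p)^k$ with
\[
\lambda_0=p-\int\frac{d\nu}{r-p},\quad \lambda_1=1-\int\frac{d\nu}{(r-p)^2},\quad \lambda_k=-\int\frac{d\nu}{(r-p)^{k+1}}\quad(k\ge2).
\]
For $p\notin\Sigma$ these are the Taylor coefficients of $\lambda$. Condition \eqref{inv} can be solved completely.

\begin{lemma}\label{lem:solve}
Suppose $\int|r-p|^{-m-1}d\nu<\infty$. Let $k$ be the least index in $\{1,\dots,m\}$ with $\lambda_k(p)\ne0$, and let $k=m+1$ if there is none. Put $\mathcal N=\Lambda-\lambda_0(p)$. The reduced $\Lambda$-invariant subspaces of $e^{px}\C[x]$ with degrees at most $m$ are exactly the spaces
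\[
\operatorname{span}\{\mathcal N^jg_i:\ j\ge0\},
\]
where the $g_i$ are arbitrary elements whose degrees are at most $m$ and are nonzero and distinct modulo $k$. The degree set has the form
\begin{equation}\label{degs}
D_p=\bigcup_{i=1}^{k-1}\{i,\ i+k,\ \dots,\ i+(l_i-1)k\},\qquad l_i\ge0 .
\end{equation}
If $p$ is real, then $k\le3$.
\end{lemma}

\begin{proof}
The operator $\mathcal N$ annihilates the degrees below $k$ and lowers every other degree by exactly $k$. So the degree set of a reduced invariant space contains no multiple of $k$ and has the form \eqref{degs}. Take $g_i$ of top degree in each residue class that occurs. The elements $\mathcal N^jg_i$ realize every degree, so they span the space. Conversely, each such span is invariant and reduced. For real $p$ and $m\geq3$ we have $\lambda_3(p)<0$.
\end{proof}

In particular, the possible exponents outside $\Sigma$ are exactly the zeros of $\lambda'$. At such a zero we may take $k-1$ to be its multiplicity. The integers $l_i$ and the coefficients of the $g_i$ are then free, subject only to conjugation symmetry.

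\section{Rational solutions to the nonlocal RNLS equation}

\begin{theorem}\label{thm:class}
On any background, the formulas
\[
A=A_{r(\xi)},\qquad B=B_{r(\xi)},\qquad H=H_0+(\log\tau)_{xx}
\]
define a bijection from the admissible spaces onto the rational solutions of \eqref{rd}.
\end{theorem}

\begin{proof}[Proof that admissible spaces give solutions]
The functions are real because $\overline C=C$. Lemma \ref{lem:wr}(a) gives the two differential equations. By \eqref{int} we may integrate Lemma \ref{lem:wr}(b):
\[
\int_0^1ab\,d\xi-H_0=\partial\,\delta(\partial-\Lambda)=(\log W)_{xx}-\partial\,\delta(\Lambda).
\]
By \eqref{inv}, $\delta(\Lambda)$ is the trace of $\Lambda$ on $C$, which is a constant. So \eqref{rd} holds. Injectivity follows from Lemma \ref{lem:uniq}(c).
\end{proof}

For the converse, fix a rational solution and put $u=2(H-H_0)$. From now on we remove the factors $e^{\pm2H_0t}$ from \eqref{ansatz}, so that $\cP a=\cP^*b=0$. The function $u=(A_t-A_{xx}-2rA_x)/A$ is rational and tends to $0$ as $x\to\infty$.

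Choose a real $t_0$ such that the line $t=t_0$ meets the open set of Definition \ref{def:rat}, and a small disc $U$ around $t_0$. For generic $t_0$, the poles of $u$ over $U$ are disjoint holomorphic curves $x=x_j(t)$.

\begin{lemma}\label{lem:bound}
There are integers $\ell_j\ge0$ such that
\[
u=-\ell_j(\ell_j+1)(x-x_j)^{-2}+O\big((x-x_j)^{-1}\big).
\]
With $\Pi=\prod_j(x-x_j)^{\ell_j}$ we have $A=G^+/\Pi$ and $B=G^-/\Pi$, where $G^\pm$ are monic polynomials in $x$ of degree $\deg\Pi$ with coefficients holomorphic in $U$. For any norm on such polynomials, $w\sup_U\|G^+\|\sup_U\|G^-\|$ is integrable in $\xi$.
\end{lemma}

\begin{proof}
Suppose $A$ has a polar curve along which $u$ is regular. Then $A_{xx}$, or $A_t$ if the curve is a line $t=\mathrm{const}$, is more singular than all other terms of the equation. So there is no such curve.

If $A$ has order $m$ along $x=x_j$, the coefficient of $(x-x_j)^{-2}$ in $u$ is $-m(m-1)$, and $u$ has no higher pole. Hence $m\in\{-\ell_j,\ell_j+1\}$ with $\ell_j$ independent of $\xi$. The same applies to $B$.

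Evaluate the equations for $A$ and $B$ at $\deg\Pi+1$ fixed points away from the poles. Since $r$ is bounded, this gives $\|G_t^\pm\|\le c\|G^\pm\|$ with $c$ independent of $\xi$. By Gronwall's inequality, $\sup_U\|G^\pm\|\le c'\|G^\pm(t_0)\|$. By compactness of the unit spheres, $\|G^+\|\,\|G^-\|\le c''\|G^+G^-\|$. At $t=t_0$ the last norm is controlled by the values of $AB$ at finitely many points where the integral in \eqref{rd} converges absolutely.
\end{proof}

This bound justifies all integrations in $\xi$ below. It also extends the identity $H=\int ab\,d\xi$ to complex $x$ and $t\in U$.

Fix a pole and write $y=x-x_j(t)$ and $\ell=\ell_j$. The next lemma is where the coupling through $H$ forces the potential to be integrable.

\begin{lemma}\label{lem:local}
We have $\ell\ge1$. For every $\phi_0$ holomorphic in $U$, the equation $\cP\phi=0$ has a formal solution $\phi=\sum_{i\ge0}\phi_i(t)y^{i-\ell}$.
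\end{lemma}

\begin{proof}
The equation is a recursion
\begin{equation}\label{rec}
i(i-2\ell-1)\phi_i=\dot\phi_{i-2}+\sum_{k<i}c_{ik}(t)\phi_k
\end{equation}
with holomorphic coefficients. For $i\le2\ell$ it expresses $\phi_i$ as a linear differential expression in $\phi_0$. For $i=2\ell+1$ it leaves $\phi_i$ free and imposes a linear ordinary differential equation $\Theta\phi_0=0$. There is no further condition. We prove $\Theta=0$ by showing that $\Theta$ has an infinite-dimensional kernel.

Let $a_0,b_0$ be the coefficients of $y^{-\ell}$ in $a,b$, and put
\[
\Gamma(t,t')=\int_0^1a_0(t,\xi)\,b_0(t',\xi)\,d\xi .
\]
The polar part of $ab$ involves only coefficients of $a$ and $b$ with index below $2\ell$. By \eqref{rec} and its adjoint version, the polar part of $H$ is a linear combination of derivatives of $\Gamma$ at $t'=t$. Since $H$ has a pole, $\ell\ge1$ and $\Gamma\not\equiv0$. Write $\Gamma=(t-t')^k\Gamma_1$, and choose $t_1$ with $\Gamma_1(t_1,t_1)\ne0$.

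For any holomorphic $g(t)$ there is a formal solution $\phi=gy^{\ell+1}+\cdots$. Put
\[
\Omega=(2\ell+1)\int_{t_1}^tb_0g\,dt'+\int_0^yb\phi\,dy .
\]
Then $\Omega_x=b\phi$. Also $\Omega_t=b\phi_x-b_x\phi$, because both sides have the same $x$-derivative and the same value at $y=0$. It follows that $\cP(a\Omega)=-2(ab)_x\phi$. Since $\cP\phi_x=u_x\phi=2H_x\phi$, the series
\[
\Phi=\phi_x+\int_0^1a\Omega\,d\xi
\]
satisfies $\cP\Phi=0$. Its coefficient of $y^{-\ell}$ is $(2\ell+1)\int_{t_1}^t\Gamma(t,t')g(t')\,dt'$, so this function lies in $\ker\Theta$. For $g=(t-t_1)^m$ it vanishes at $t_1$ to the exact order $k+m+1$. As $m$ varies, these functions are linearly independent.
\end{proof}

\begin{lemma}\label{lem:darboux}
The potential $u$ is the potential of a reduced space $C$.
\end{lemma}

\begin{proof}
\emph{Step 1: local conditions.} Normalize the solution of Lemma \ref{lem:local} by $\phi_{2\ell+1}=0$. By \eqref{rec} it has the form $\sum_{k\ge0}\phi_0^{(k)}\chi_k$, where $\chi_k=c_ky^{2k-\ell}+\cdots$ and the $c_k$ are nonzero constants. Since $\phi_0$ is arbitrary, $\cP\chi_0=0$ and $\cP\chi_k=-\chi_{k-1}$.

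With $\mathcal O$ the holomorphic functions of $t$, put
\[
V_j=\mathcal O\chi_0+\dots+\mathcal O\chi_\ell+y^{\ell+1}\mathcal O[[y]].
\]
Then $\cP V_j\subset V_j$, because $\cP$ maps the last summand into $y^\ell\mathcal O[[y]]\subset V_j$. A series in $y^{-\ell}\mathcal O[[y]]$ lies in $V_j$ if and only if it satisfies $\ell$ linear conditions. These express its coefficients of $y^{1-\ell},y^{3-\ell},\dots,y^{\ell-1}$ through coefficients of lower powers.

\emph{Step 2: a wave function.} We seek
\[
F=1+\sum_j\sum_{m=1}^{\ell_j}\gamma_{jm}\,z^{-m}(x-x_j)^{-m}
\]
such that $e^{\theta_z}F\in V_j$ for all $j$. This is a square linear system for the $\gamma_{jm}$. Write the conditions at $x_j$ in the variable $Y=zy$. Their coefficients are then polynomials in $1/z$, and at $1/z=0$ the different poles decouple.

The homogeneous limit system at one pole asks for a polynomial $G$ of degree less than $\ell$ such that $e^YG(Y)$ has no terms $Y,Y^3,\dots,Y^{2\ell-1}$. Then $e^YG(Y)-e^{-Y}G(-Y)$ is $O(Y^{2\ell+1})$ and is annihilated by $(\partial_Y^2-1)^\ell$. So it vanishes, and $G=0$.

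Thus the system is uniquely solvable for large $z$. Its solution $F$ is rational in $z$ and tends to $1$ as $z\to\infty$. The function
\[
e^{-\theta_z}\cP(e^{\theta_z}F)=F_t-F_{xx}-2zF_x-uF
\]
vanishes at $x=\infty$ and, by Step 1, solves the homogeneous system. So it is zero.

This equation also shows that the poles of $F$ in $z$ do not move with $t$, since otherwise $F_t$ would be more singular than the other terms. Let $q_0(z)$ be the least monic denominator of $F$ in $z$. Then $q_0F$ is a monic polynomial in $z$ over $\cR$. Replacing $z^i$ by $\partial^i$ gives an operator $K$ with
\[
\cP K=K\cP_0,\qquad K^\infty=q_0(\partial),\qquad Ke^{\theta_p}\ne0\ \text{ whenever }q_0(p)=0 .
\]

\emph{Step 3: the kernel of $K$.} The reflection
\begin{equation}\label{refl}
(a,b)(x,t)\mapsto(b,a)(-x,-t)
\end{equation}
preserves the rational solutions on the given background. Step 2 therefore also gives a nonzero operator $\tilde K$ with $\cP^*\tilde K=\tilde K\cP_0^*$ and with constant nonzero limit. The product $\tilde K^*K$ commutes with $\cP_0$. By Lemma \ref{lem:rigid} it equals its limit, which has constant coefficients.

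So at each time $\ker K$ consists of quasi-polynomials. As $K$ is rational in $x$, the kernel is a direct sum over exponents.

If $f$ lies in the kernel at time $t_0$, then $Ke^{(t-t_0)\partial^2}f$ is annihilated by $\cP$ and vanishes at $t_0$. All its time derivatives then vanish at $t_0$, so it is zero. Hence $K$ is the operator of Section 2 for some space $C$, and $q=q_0$. The space is reduced because $Ke^{\theta_p}\neq0$ at its exponents. The relation $\cP K=K\cP_0$ determines $u$ from $K$, so $u=2(\log\tau)_{xx}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:class}]
Since $u$ is real, Lemma \ref{lem:uniq}(c) gives $\overline C=C$. Consider the formal pseudodifferential operator
\[
\mathcal L=\partial+\int_0^1a\,\partial^{-1}b\;d\xi .
\]
We have $[\cP,\partial]=u_x$ and $[\cP,a\partial^{-1}b]=-2(ab)_x$, so $\mathcal L$ commutes with $\cP$. Its coefficients lie in $\cR$ by Lemma \ref{lem:bound}, and $\mathcal L^\infty=\lambda(\partial)$, expanded in powers of $\partial^{-1}$. Lemma \ref{lem:rigid} gives
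\begin{equation}\label{LK}
\mathcal LK=K\lambda(\partial).
\end{equation}
By Lagrange's identity and Lemma \ref{lem:uniq}(a), for each $\xi$ there is a differential operator $\mathcal B$ such that, for all functions $f$,
\begin{equation}\label{lagr}
b\,Kf=\partial(\mathcal Bf)+\sqrt w\,q(r)e^{-\theta_r}f .
\end{equation}
Using \eqref{div}, we split \eqref{LK} into its differential and integral parts:
\begin{gather}
\partial K+\int_0^1a\mathcal B\,d\xi=K\partial+\int R_r\,d\nu,\label{plus}\\
\int_0^1w\,\big(q(r)A-\kappa(r)\big)\,r^j\,d\xi=0\qquad(j\ge0).\label{minus}
\end{gather}
By \eqref{minus}, the image under $r$ of the measure $w(q(r)A-\kappa(r))\,d\xi$ has compact support and no nonzero moment. So it vanishes. Its mass at a real exponent $p$ is $-\nu(\{p\})\kappa(p)$, and $\kappa(p)\not\equiv0$. Hence $\nu(\{p\})=0$.

Thus $q(r(\xi))\ne0$ almost everywhere, and Lemma \ref{lem:uniq} gives $A=A_r$ and $B=B_r$. By Lemma \ref{lem:wr}(c), $A_zB_z$ has a pole of exact order $m_p+1$ at $p$. Absolute convergence in \eqref{rd} at a generic point now gives \eqref{int}.

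Finally, let $f=f_j$ and $g=(r-\partial)^{-1}f$. Since $Kf=0$, \eqref{lagr} shows that $\mathcal Bf$ and $\sqrt w\,q(r)e^{-\theta_r}g$ have the same $x$-derivative. Both are $e^{(p_j-r)x}$ times a rational function, with $p_j\ne r$, so they are equal. Hence $a\mathcal Bf=w\kappa(r)g$. Applying \eqref{plus} to $f$ and using \eqref{div} gives
\[
0=K\partial f+\int\big(R_rf-\kappa(r)g\big)d\nu=K\partial f-\int Kg\,d\nu=K\Lambda f .
\]
This is \eqref{inv}.
\end{proof}

\section{Regularity of the rational solutions}

\begin{theorem}\label{thm:reg}
Consider the solution given by an admissible space $C\neq0$.

\textup{(a)} If it is regular on one line $t=\mathrm{const}$, then every real exponent lies in a bounded component of $\R\setminus\Sigma$.

\textup{(b)} It is regular on some half-plane $t\ge T$ if and only if every real exponent $p$ satisfies
\[
p\notin\Sigma,\qquad\lambda''(p)=0,\qquad D_p=\{2,5,\dots,3l-1\}\ \text{ for some }l .
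\]
In that case $A,B\to1$ as $t\to+\infty$, uniformly in $x$ and $\xi$. The same statements hold for half-planes $t\le T$, with $D_p=\{1,2,4,5,\dots,3l-2,3l-1\}$.

\textup{(c)} It is not regular on $\R^2$.
\end{theorem}

Part (b) puts no restriction on the non-real exponents. Note that $H$ has a pole at every zero of $\tau$.

\begin{proof}[Proof of \textup{(a)}]
We work on the given line, where $\tau\ne0$. Let $p$ be a real exponent. Then $(z-p)^{m_p+1}A_zB_z$ tends to a real function $G(x)\not\equiv0$ as $z\to p$. By Lemma \ref{lem:wr}(b), $G$ is the derivative of a rational function which is bounded on $\R$. So $\int_\R G\,dx=0$ and $G$ takes both signs. Therefore
\begin{equation}\label{neg}
\min_{x\in\R}A_zB_z<0\quad\text{for all real $z\neq p$ near $p$}.
\end{equation}
If $p\in\Sigma$, these $z$ have positive $\nu$-measure, because $\nu(\{p\})=0$. This contradicts regularity, so no exponent lies in $\Sigma$.

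Suppose next that the largest real exponent $p$ exceeds $\max\Sigma$, and let $z>p$. Integrate \eqref{lagr} with $f=e^{\theta_z}$ from $-\infty$ to $x$. Identity \eqref{plus} holds for all $t$, because its coefficients are now rational. Combining these with $R_re^{\theta_z}=e^{\theta_z}(\kappa(z)-\kappa(r))/(z-r)$, we find that $\psi=e^{\theta_z}A_z$ satisfies
\begin{equation}\label{delay}
\psi_x(x)+\int_{-\infty}^x\Big(\int_0^1a(x)b(x')\,d\xi\Big)\psi(x')\,dx'=\lambda(z)\psi(x).
\end{equation}
The kernel is positive. The function $A_z$ is continuous on $(\R\cup\{\infty\})\times(p,\infty)$, equals $1$ at $x=\infty$, and is positive for large $z$.

If positivity failed for some $z>p$, take the largest such $z$. Then $\psi\ge0$, and $\psi=\psi_x=0$ at some point. This contradicts \eqref{delay}. So $A_z>0$ for all $z>p$.

By Lemma \ref{lem:uniq}(b), the reflected solution \eqref{refl} has $B_z(-x,-t)$ in place of $A_z$. By Lemma \ref{lem:wr}(c) it has the same exponents. Hence also $B_z>0$ for all $z>p$, which contradicts \eqref{neg}. The symmetry $x\mapsto-x$, $r\mapsto-r$ excludes exponents below $\min\Sigma$.
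\end{proof}

For a finite set $D$ of degrees, let $S_D(y,t_2,t_3)$ be the Wronskian of the polynomials $\exp(t_2\partial_y^2+t_3\partial_y^3)y^d$, $d\in D$, normalized to be monic in $y$. It is a multiple of the Schur function of the partition with parts $\mu_i=d_i-i+1$, where $d_1<d_2<\cdots$ are the elements of $D$.

\begin{lemma}\label{lem:asym}
Let $p$ be an exponent of a space $C$, and put $c_p(t)=\prod_{p'\ne p}(2(p'-p)t)^{n_{p'}}$. The following limits hold as $t\to\pm\infty$, locally uniformly in $\eta\in\C$.

\textup{(a)} We have
\[
\frac{\tau(-2pt+|t|^{1/2}\eta,\,t)}{c_p(t)\,|t|^{n_p/2}}\to S_{D_p}(\eta,\pm1,0).
\]
The same holds for $\tau A_z$ and $\tau B_z$, uniformly for $z$ in a compact set containing no exponent.

\textup{(b)} If $C$ is admissible, $p\notin\Sigma$ and $\lambda_2(p)\ne0$, then with $\gamma=-\lambda_3(p)/\lambda_2(p)$,
\[
\frac{\tau(-2pt+|t|^{1/3}\eta,\,t)}{c_p(t)\,|t|^{n_p/3}}\to S_{D_p}(\eta,0,\pm\gamma).
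\]
\end{lemma}

\begin{proof}
(a) Use \eqref{vand}, and let $d=\deg P_j$. If $p_j=p$, then
\[
\partial_y^mP_j=|t|^{(d-m)/2}\big(\partial_\eta^me^{\pm\partial_\eta^2}\eta^d+o(1)\big).
\]
If $p_j\ne p$, then $y_j\sim2(p_j-p)t$ and $\partial_y^mP_j=\partial_y^my^d+O(|t|^{d-m-1})$. Each derivative coming from $\mathcal G$ thus costs a factor $O(|t|^{-1/2})$. The leading term is $\mathcal G(0)$ times the product of the Wronskians of the separate exponents, which gives the limit.

For $\tau A_z$ and $\tau B_z$, each $P_j$ is replaced by $(1-\partial/(z-p_j))^{\pm1}P_j$. This changes only its lower coefficients, by bounded amounts.

(b) The map $e^{-t\mathcal N/\lambda_2}$ preserves $C_p$ and has determinant $1$, so it does not change $W$. For $p_j=p$ it replaces $P_j(y,t)$ by $\exp\big(t\gamma\partial_y^3+t\,O(\partial_y^4)\big)P_j(y)$. Now argue as in (a) on the scale $y=|t|^{1/3}\eta$.
\end{proof}

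Since $\sum n_p=n$, part (a) and Hurwitz's theorem locate all zeros of $\tau$. Exactly $n_p$ of them have the form $-2pt+|t|^{1/2}(\eta_i+o(1))$, where the $\eta_i$ are the zeros of $S_{D_p}(\eta,\pm1,0)$.

At real exponents the limits are Yablonskii--Vorob'ev and generalized Okamoto polynomials. Their real zeros are counted in \cite{Ro,RS}. We include a short proof of what we need.

\begin{lemma}\label{lem:zeros}
Let $D\neq\emptyset$ have the form \eqref{degs}.

\textup{(a)} If $k=2$ and $\gamma\in\R\setminus\{0\}$, then $S_D(\eta,0,\gamma)$ has a simple real zero.

\textup{(b)} If $k=3$, all zeros of $S_D(\eta,\pm1,0)$ are simple. There is no real zero exactly when $l_1=0$ for the sign $+$, and exactly when $l_1=l_2$ for the sign $-$.
\end{lemma}

\begin{proof}
As for any Wronskian of this kind, $v=\log S_D$ satisfies the KP equation \cite{Hi}
\[
v_{yyyy}+6v_{yy}^2+3v_{t_2t_2}-4v_{yt_3}=0 .
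\]
The operator $\partial_y^k$ acts nilpotently on the span of the $y^d$, so $S_D$ does not depend on $t_k$. By weighted homogeneity, a zero of multiplicity $m$ persists along a curve as the remaining time varies. The fourth-order pole of the KP equation along this curve gives $6m^2-6m=0$. So all the zeros in question are simple.

If there were no real zero in case (a), integration over $y\in\R$ would give $\int v_{yy}^2\,dy=0$. This is impossible for a nonconstant polynomial.

In case (b), $S_D(\eta,-1,0)$ is a Wronskian of Hermite polynomials in $\eta/2$. The Krein--Adler theorem \cite{Ad,GGM} states that, when $0\notin D$, it has no real zero if and only if $D$ is a disjoint union of pairs of consecutive integers. Here this means $l_1=l_2$.

For a general partition, the Krein--Adler condition says that the conjugate partition has only even parts. Changing the sign of $t_2$ conjugates the partition \cite{Ma}. So $S_D(\eta,1,0)$ has no real zero if and only if all $\mu_i$ are even. This forces $1\notin D$, that is, $l_1=0$. Conversely, $l_1=0$ gives $\mu_i=2i$.
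\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}\textup{(b)}]
Assume regularity on a half-plane, and let $p$ be a real exponent. By (a), $p\notin\Sigma$. So $p$ is a zero of $\lambda'$ with $\lambda_3(p)<0$, and $k$ is $2$ or $3$.

A simple real zero of a limit in Lemma \ref{lem:asym} makes the real polynomial $\tau$ change sign for all large $|t|$ of the corresponding sign. Lemma \ref{lem:zeros} therefore excludes $k=2$, and for $k=3$ it leaves only the stated degree sets.

Conversely, assume the conditions. Then the compact set $\Sigma$ contains no exponent. By Lemmas \ref{lem:asym}(a) and \ref{lem:zeros}(b), for large $|t|$ of the relevant sign all zeros of $\tau$ are at distance at least $c|t|^{1/2}$ from $\R$, with $c>0$. The zeros of $\tau A_r$ and $\tau B_r$ differ from those of $\tau$ by $o(|t|^{1/2})$, uniformly in $r\in\Sigma$. Hence $A_r,B_r\to1$ uniformly on $\R\times\Sigma$. In particular they are eventually positive.
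\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}\textup{(c)}]
Suppose the solution is regular on $\R^2$. The two degree sets in (b) are incompatible, so no exponent is real. Choose an exponent $p=\sigma+i\omega$ with $\omega>0$. Up to a constant factor, $Ke^{\theta_p}$ equals
\[
\phi=e^{\theta_p}\tau_1/\tau,
\]
where $\tau_1$ is the polynomial of the space $(\partial-p)C$. For this space $n_p$ is replaced by $n_p-N_p$, and the other $n_{p'}$ are unchanged. The function $\operatorname{Re}\phi$ is a smooth solution of $\cP\operatorname{Re}\phi=0$ on $\R^2$.

Fix a large $T$. By Lemma \ref{lem:asym}(a), at $t=\pm T$ all zeros of $\tau$ and $\tau_1$ are at distance at least $cT$ from $\R$. Hence $\arg\phi=\omega(x+2\sigma t)+\arg(\tau_1/\tau)$ is strictly increasing in $x$ on these two lines.

The two polynomials have equally many zeros near each point $-2p't$, except that $\tau$ has $N_p$ more near $-2pt$. So $\arg(\tau_1/\tau)$ changes by $\pm N_p\pi$ along the line $t=\pm T$.

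Now take a large $X\in(2\pi/\omega)\mathbb Z$ and consider the parallelogram $|x+2\sigma t|\le X$, $|t|\le T$. On its lateral sides $\tau_1/\tau=x^{-N_p}(1+o(1))$. So $\arg\phi$ is close to a multiple of $\pi$ there, and $\operatorname{Re}\phi\ne0$. It follows that $\operatorname{Re}\phi$ has exactly $2\omega X/\pi\pm N_p$ zeros on the side $t=\pm T$.

Sturm's theorem \cite{An} states that the number of zeros of a real solution of a linear parabolic equation with smooth coefficients on a rectangle cannot increase in time, provided the solution does not vanish on the lateral sides. In the coordinates $(x+2\sigma t,t)$ we have found an increase of $2N_p$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:crit}
A background carries a nontrivial rational solution which is regular for all $t\ge0$ if and only if $\lambda'$ has a non-real zero or a multiple zero in $\R\setminus\Sigma$. In that case it carries such solutions with $\deg\tau$ arbitrarily large.
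\end{corollary}

\begin{proof}
Necessity is Theorem \ref{thm:reg}(b). At a non-real zero $p$, take any $C_p\neq0$ from Lemma \ref{lem:solve} and put $C=C_p\oplus\overline{C_p}$. At a multiple real zero, take the space generated by one real element of degree $3l-1$. Then apply Theorem \ref{thm:reg}(b) and translate time.
\end{proof}

\section{The case of finitely many components}

If $r$ takes $L$ distinct values, then $\lambda'$ has $2L$ zeros, counted with multiplicity, and no exponent can lie in $\Sigma$. Theorem \ref{thm:class} and Lemma \ref{lem:solve} give all rational solutions, for every $L$ and every order. The first-order solvability condition in \cite{WQM} says that the parameters called $p$ and $-q$ there are two of these zeros. By Corollary \ref{cor:crit}, nontrivial rational solutions regular for all $t\ge0$ exist unless all $2L$ zeros are real and simple.

For $L=1$ the zeros are $r\pm\sqrt{H_0}$, and $\R\setminus\Sigma$ has no bounded component. Theorem \ref{thm:reg}(a) gives the following result, which shows that the restriction to subregions in \cite{WQM} cannot be avoided.

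\begin{corollary}
No nontrivial rational solution of the local RNLS equation with $s>1$ is regular on a whole line $t=\mathrm{const}$.
\end{corollary}

\section{The case of a continuum of components}

$\bullet$ \emph{A solution that is regular for all later times.} Let $\nu$ be Lebesgue measure on $\{1\le|r|\le2\}$. Then $\int r^{-2}d\nu=1$ and $\int r^{-3}d\nu=0$, so $0$ is a double zero of $\lambda'$. The space $C=\C x^2$ gives $\tau=x^2+2t$ and
\[
A=1-\frac{2x}{r\tau},\qquad B=1+\frac{2x}{r\tau}+\frac{2}{r^2\tau},\qquad H=2+\frac2\tau-\frac{4x^2}{\tau^2}.
\]
The identity $H=\int AB\,d\nu$ can be checked directly. Since $\tau A=(x-1/r)^2+2t-1/r^2$ and $\tau B=(x+1/r)^2+2t+1/r^2$, the solution is regular for $t>1/2$ and on no line $t=\mathrm{const}<1/2$. Its reflection \eqref{refl} is a smooth solution which reaches vacuum in finite time.

$\bullet$ \emph{An exponent inside the support.} Let $d\nu=\frac12r^2dr$ on $[-1,1]$. Then $C=\C x$ is admissible, with exponent $0\in\Sigma$. It gives $A=1-1/(rx)$, $B=1+1/(rx)$ and $H=\frac13-x^{-2}$. Exponents of this kind have no counterpart for finite $L$.

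\section{Conclusion}

The rational solutions of the nonlocal RNLS equation on a plane-wave background correspond bijectively to the admissible spaces, and Lemma \ref{lem:solve} lists these spaces. This replaces the conditional construction of \cite{WQM} by a complete one, valid for the integral equation itself. The critical points of $\lambda$ decide whether a nontrivial rational solution can be regular for all later times, and none is regular for all times.

We have assumed that $r$ is bounded. For solutions that are regular only on a bounded time interval, Theorem \ref{thm:reg}(a) gives a necessary condition, and we have not determined a sufficient one.

\end{document}
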